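# Exact annealed and quenched error exponents of the hierarchical random code ensemble

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the error exponents of the hierarchical random code ensemble, the coding counterpart of the generalized random energy model, for any number of levels and any discrete memoryless channel. For each component of the message, the moment of order $0<n\le1$ of the optimal error probability is given by a Parisi-type variational formula with one ordered parameter per level. At block length $N$ our upper and lower bounds agree within a factor $e^{O(\sqrt N)}$ uniformly over all branching profiles, and within a polynomial factor when the number of levels is fixed. If any two input letters can be confused, the limit $n\to0$ gives the exponent of a typical code. Individual components can show arbitrarily many steps of replica symmetry breaking, whereas for the whole message the formula collapses to one parameter. We also show that typical codes tolerate strictly more hierarchy without loss than the ensemble average indicates. All results are proved without a replica ansatz.

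## 1. Introduction

Random coding and spin-glass theory share their simplest model. Sourlas [1] related Shannon's random codes to the random energy model, and Gallager's bound on the error probability [2] can be read as an estimate of a fractional moment of its partition function.

Giving the energies a tree structure leads to the generalized random energy model (GREM) [3]. Merhav [4] studied the corresponding hierarchical code ensemble, in which each block of the codeword depends only on the message components read so far. Obuchi, Takahashi and Takeda [5] analyzed this ensemble through a discrete GREM and the replica method. For two levels on the binary symmetric channel (BSC) they obtained an upper bound on the average error probability, with a phase of two-step replica symmetry breaking (RSB). They compared its terms numerically and left a bound for general depth to future work. Their analysis has no converse. It also concerns the mean of the error probability, which at low rates is dominated by rare bad codes.

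Later work has advanced in two directions.

* **Averages for structured codes.** Level-by-level union bounds for random tree codes are classical [6]. For two-layer superposition codes, Kaspi and Merhav [7] derived Gallager-type bounds. Merhav [8] and Averbuch and Merhav [9] found exact ensemble-average exponents for constant-composition codes. Theorem 5 of [9] is a bound with two ordered Gallager parameters, and it is the closest precursor of our formula. Expurgated bounds are given in [10].
* **Typical codes.** The typical exponent of unstructured codes is known for the BSC [11] and for general channels [12], and its concentration is studied in [13, 14]. For trellis codes, [15] gives a lower bound on the typical exponent.

To our knowledge, the typical exponent of the hierarchical ensemble has not been determined even for two levels.

We solve this problem for every depth, every component of the message and every replica number between the quenched and annealed limits. The solution contains mixed phases, in which the early levels are governed by a few close pairs of branches and the late levels by exponentially many competitors. No novelty is claimed for the annealed and typical exponents of a single level.

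Section 2 defines the model and states the formula, and section 3 proves it. Section 4 solves the variational problem in the main cases and compares the result with [4, 5]. Section 5 concludes. Two calculations are placed in the appendices.

## 2. The hierarchical ensemble

### 2.1. Tree representation

Let $W(y|x)$ be a discrete memoryless channel with finite alphabets $\mathcal X,\mathcal Y$, and let $P$ be an input distribution. We discard letters that never occur.

The message $m=(m_1,\dots,m_K)$ is uniformly distributed, and $m_j$ takes $b_j\ge2$ values. A node of level $j$ is a prefix $v=(m_1,\dots,m_j)$. It carries a word $x_v$ of length $\ell_j\ge1$, and all letters of all words are drawn independently from $P$. The codeword of $m$ is the concatenation of the words on its path. We write

$$N=\sum_j\ell_j,\quad M=\prod_jb_j,\quad r_j=\ln b_j,\quad R_j=\frac{r_j}{\ell_j},$$

$$L_\nu=\sum_{j\ge\nu}\ell_j,\qquad \rho_\nu=\sum_{j\ge\nu}r_j,\qquad h_\nu=\sum_{j<\nu}r_j .$$

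The BSC with uniform $P$ gives the ensemble of [4, 5]. The parameters are arbitrary, and $K$ may be comparable to $N$.

The ensemble average is denoted by $\mathbb E$. The constants $c,c_1$ and those in $O(\cdot)$ depend only on $W$ and $P$. Our error scale is

$$\eta=\min\{\sqrt N,\;K\ln(N+1)\}.$$

### 2.2. Partition function representation

Let $y=(y_1,\dots,y_K)$ be the received blocks. For a node $v$ of level $j$, define

$$Z_v=W(y_j|x_v)\,\tilde Z_v,\qquad \tilde Z_v=\sum_{z\text{ child of }v}Z_z, \tag{1}$$

with $\tilde Z_v=1$ at a leaf. On the BSC this is, up to normalization, the partition function of the discrete GREM at the Nishimori temperature.

Let $\Pi_\nu$ be the least error probability for deciding $m_\nu$ when $m_1,\dots,m_{\nu-1}$ are known. Put $\Omega(a)=\sum_va_v-\max_va_v$. The optimal decision maximizes $Z_v$, so

$$\Pi_\nu=\frac1M\sum_{w}\ \sum_{y_\nu,\dots,y_K}\Omega\big((Z_v)_{v\text{ child of }w}\big), \tag{2}$$

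where $w$ runs over the $e^{h_\nu}$ nodes of level $\nu-1$. The function $\Omega$ is homogeneous. It is also non-decreasing in each argument, because $\Omega(a)=\min_{v^*}\sum_{v\ne v^*}a_v$.

### 2.3. Replica formula

We use Gallager's two functions [2]:

$$E_0(u)=-\ln\sum_yg_u(y)^{1+u},\qquad g_u(y)=\sum_xP(x)W(y|x)^{1/(1+u)},$$

$$E_{\rm x}(u)=-u\ln\sum_{x,x'}P(x)P(x')B(x,x')^{1/u},\qquad B(x,x')=\sum_y\sqrt{W(y|x)W(y|x')}.$$

They agree at $u=1$. Let $G(u)=E_0(u)$ for $0\le u\le1$ and $G(u)=E_{\rm x}(u)$ for $u\ge1$, and put $\chi(u)=u+(u-1)_+$. Define

$$\Phi_\nu(\boldsymbol u)=\sum_{j=\nu}^K\{\ell_jG(u_j)-r_j\chi(u_j)\}-h_\nu(u_\nu-1)_+, \tag{3}$$

$$T_\nu(n)=\max_{1/n\,\ge\,u_\nu\,\ge\,\cdots\,\ge\,u_K\,\ge\,0}\Phi_\nu(\boldsymbol u),\qquad T_\nu(0)=\sup_{n>0}T_\nu(n). \tag{4}$$

Here $n$ counts replicas of the error probability itself. Thus $n=1$ is the annealed case and $n\to0$ is the quenched case.

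**Theorem 1.** *For every choice of the parameters, every level $\nu$ and every $0<n\le1$,*

$$e^{-nT_\nu(n)-c\eta}\ \le\ \mathbb E\,\Pi_\nu^{\,n}\ \le\ e^{-nT_\nu(n)}. \tag{5}$$

**Theorem 2.** *Suppose that $B(x,x')>0$ for all $x,x'$. Then*

$$T_\nu(0)\le-\mathbb E\ln\Pi_\nu\le T_\nu(0)+c\sqrt{\eta N}, \tag{6}$$

*and for every $t>0$,*

$$\Pr\{|\ln\Pi_\nu-\mathbb E\ln\Pi_\nu|\ge t\}\le2e^{-t^2/(cN)}. \tag{7}$$

The error in (6) is always $O(N^{3/4})$. All statements below about $n=0$ assume $B>0$, which holds on the BSC.

## 3. Derivation of the replica formula

Fix $\nu$. Throughout this section and the appendices, level indices in sums start at $\nu$.

### 3.1. Upper bound

We combine Gallager's two arguments [2] with the fractional moment method on a tree. Fractional moments are used for unstructured typical codes in [16].

For $X\ge0$ and $0<s\le1$, write $\|X\|_s=(\mathbb EX^s)^{1/s}$. This quantity is non-decreasing in $s$ and multiplicative over independent factors. For $b$ identically distributed terms, whether independent or not, subadditivity of $t^s$ gives

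$$\|X_1+\dots+X_b\|_s\le b^{1/s}\|X_1\|_s. \tag{8}$$

Take any $\boldsymbol u$ admissible in (4). Put $s_j=1/(1+u_j)$ and

$$\Theta_k=\prod_{j>k}b_j^{1+u_j}e^{-\ell_jE_0(u_j)}.$$

If $v$ has level $k$ and $s\le s_{k+1}$, then

$$\sum_{y_{k+1},\dots,y_K}\|\tilde Z_v\|_s\le\Theta_k. \tag{9}$$

For $k=K$ both sides equal one. The general case follows by downward induction. Indeed, (1) and (8) give, for a child $z$ of $v$,

$$\|\tilde Z_v\|_s\le b_{k+1}^{1+u_{k+1}}\,\|W(y_{k+1}|x_z)\|_{s_{k+1}}\,\|\tilde Z_z\|_{s_{k+1}}.$$

The middle factor sums over $y_{k+1}$ to $e^{-\ell_{k+1}E_0(u_{k+1})}$, and $s_{k+1}\le s_{k+2}$.

*Case $u_\nu\le1$.* With $s=s_\nu$, comparison of each non-maximal $Z_v$ with the maximal one gives

$$\Omega\le\sum_vZ_v^s\Big(\sum_{v'\ne v}Z_{v'}^s\Big)^{u_\nu}.$$

Independence and Jensen's inequality yield $\mathbb E\Omega\le b_\nu^{1+u_\nu}\|Z_v\|_s$. By (2) and (9),

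$$\mathbb E\Pi_\nu\le e^{-\rho_\nu}\Theta_{\nu-1}=e^{-\Phi_\nu(\boldsymbol u)}.$$

*Case $u_\nu>1$.* Let $k$ be the last level with $u_k>1$. For two distinct nodes of the same level, put $A_{vv'}=\sum_y\sqrt{Z_vZ_{v'}}$, summed over the blocks from that level on. Extend $B$ multiplicatively to words. For words of level $j$ we have $\|B(x_v,x_{v'})\|_{1/u_j}=e^{-\ell_jE_{\rm x}(u_j)}$.

At level $k$,

$$A_{vv'}=B(x_v,x_{v'})\sum_y\sqrt{\tilde Z_v\tilde Z_{v'}}.$$

The last sum is independent of the first factor. Its mean is $\sum_y\|\tilde Z_v\|_{1/2}\le\Theta_k$, by (9). Hence $\|A_{vv'}\|_{1/u_k}\le e^{-\ell_kE_{\rm x}(u_k)}\Theta_k$.

At a level $j<k$ we have $A_{vv'}\le B(x_v,x_{v'})\sum_{z,z'}A_{zz'}$, summed over the children of $v$ and of $v'$. Since $u_j\ge u_{j+1}$,

$$\|A_{vv'}\|_{1/u_j}\le e^{-\ell_jE_{\rm x}(u_j)}\,b_{j+1}^{2u_{j+1}}\,\|A_{zz'}\|_{1/u_{j+1}}.$$

Finally, $\Omega\le\sum_{v\ne v'}\sqrt{Z_vZ_{v'}}$, so $M\Pi_\nu$ is at most a sum of $e^{h_\nu}b_\nu^2$ terms $A_{vv'}$. Therefore

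$$\|\Pi_\nu\|_{1/u_\nu}\le\frac{e^{u_\nu h_\nu}}{M}\,\Theta_k\prod_{j=\nu}^kb_j^{2u_j}e^{-\ell_jE_{\rm x}(u_j)}=e^{-\Phi_\nu(\boldsymbol u)}.$$

In both cases $n\le1/\max(1,u_\nu)$, so $\|\Pi_\nu\|_n\le e^{-\Phi_\nu(\boldsymbol u)}$. This proves the upper bound in (5).

### 3.2. Lower bound

For the converse we count triples formed by two codewords and one output. On the set $\mathcal S=\{(x,x',y):W(y|x)W(y|x')>0\}$, define the probability distributions

$$Q_u(x,x',y)=P(x)P(x')\times\begin{cases}e^{E_0(u)}\,g_u(y)^{u-1}\{W(y|x)W(y|x')\}^{1/(1+u)},&u\le1,\\[2pt] e^{E_{\rm x}(u)/u}\,B(x,x')^{1/u-1}\sqrt{W(y|x)W(y|x')},&u\ge1.\end{cases} \tag{10}$$

They are symmetric in $x,x'$, and the two expressions agree at $u=1$. Write $Q=Q_u$ for this distribution and its marginals. The five functions

$$\ln\frac{Q(x)}{P(x)},\quad\ln\frac{Q(x,x')}{P(x)P(x')},\quad\ln\frac{Q(x'|x,y)}{P(x')},\quad-\ln Q(y|x,x'),\quad\ln W(y|x) \tag{11}$$

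have $Q$-means that we call $D^{(1)},D^{(2)},D^{(3)},H,J$, in this order. Put $\Delta=D^{(2)}-H-J$.

Appendix A shows that the functions (11) are bounded uniformly in $u$, and that

$$2D^{(1)}\le D^{(2)}\le2D^{(3)}, \tag{12}$$

$$\begin{aligned}&D^{(3)}=E_0'(u),&&\Delta=E_0(u)+(1-u)D^{(3)}&&(u\le1),\\ &D^{(2)}=E_{\rm x}'(u),&&\Delta=E_{\rm x}(u)-(u-1)D^{(2)}&&(u\ge1).\end{aligned} \tag{13}$$

Given $\boldsymbol u$, use $Q_{u_j}$ in block $j$ and mark its means with the index $j$. Let $\mathbf Q$ be the product distribution on blocks $\nu,\dots,K$. Set

$$\alpha_j=\ell_jD^{(3)}_j-r_j,\qquad\beta_j=\ell_jD_j^{(2)}-2r_j-h_\nu\mathbf 1\{j=\nu\},$$

$$\gamma=\max_{\nu-1\le k\le K}\Big(-\sum_{j>k}\alpha_j\Big),\qquad\kappa=\max_{\nu-1\le k\le K}\ \sum_{j\le k}\beta_j .$$

Empty sums vanish, so $\gamma,\kappa\ge0$.

**Lemma 1.** *For every $\boldsymbol u$ and $0<n\le1$,*

$$\ln\mathbb E\Pi_\nu^n\ge-n\Big\{\sum_j(\ell_j\Delta_j-r_j)+\gamma\Big\}-(1-n)\kappa-c\eta. \tag{14}$$

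*Proof.* Call a triple of sequences $(x,x',y)$ on blocks $\nu,\dots,K$ *regular* if it satisfies three conditions.

1. All its letters lie in $\mathcal S$.
2. For every $k$, the sum of each function (11) over blocks $\nu,\dots,k$ is within $c_1\eta$ of its $\mathbf Q$-mean.
3. The previous condition also holds for $(x',x,y)$.

For a large enough constant $c_1$,

$$\mathbf Q(\text{regular})\ge e^{-c\eta}. \tag{15}$$

If $\eta=\sqrt N$, this follows from Kolmogorov's maximal inequality applied to ten sums of bounded independent variables.

If $\eta=K\ln(N+1)$, prescribe in each block a type on $\mathcal S$ whose counts differ from $\ell_jQ_{u_j}$ by at most one. All triples with these types are regular. A type $\hat Q$ has probability at least $(\ell+1)^{-|\mathcal S|}e^{-\ell D(\hat Q\|Q)}$ [17]. Here $\ell D(\hat Q\|Q)\le c$, because $Q_u$ is bounded below on $\mathcal S$ (appendix A). Multiplying over the blocks gives (15).

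For each $y$, build a graph on the messages. Join $m$ and $m'$ if their first differing component is the $\nu$th and their codeword suffixes form a regular triple with $y$. Let $d_y(m)$ be the degree of $m$, and put

$$S=\sum_{y,m}d_y(m),\qquad V=\sum_{y,m}d_y(m)^2 .$$

For each $w$ and $y$ in (2), choose a child with maximal $Z_v$. Let $\mathcal U$ be the set of pairs $(m,y)$ such that $d_y(m)>0$ and $m$ does not descend from the chosen child. Each pair in $\mathcal U$ contributes at least

$$\omega=\exp\Big(\sum_j\ell_jJ_j-c_1\eta\Big)$$

to $M\Pi_\nu$.

Every edge joins descendants of two different children, so it has an endpoint in $\mathcal U$. The Cauchy–Schwarz inequality, used as in de Caen's bound [18], gives

$$\frac S2\le\sum_{(m,y)\in\mathcal U}d_y(m)\le\sqrt{|\mathcal U|\,V}.$$

Consequently, for every realization of the code,

$$\Pi_\nu\ge\frac{\omega}{4M}\,\frac{S^2}{V}, \tag{16}$$

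with $0/0=0$.

Now write $S=(S^2/V)^{n/2}\,V^{n/2}\,(S^2)^{(1-n)/2}$. Hölder's inequality with exponents $2$, $2/n$ and $2/(1-n)$ yields

$$\mathbb E\Big(\frac{S^2}{V}\Big)^n\ge\Big(\frac{(\mathbb ES)^2}{\mathbb EV}\Big)^n\Big(\frac{(\mathbb ES)^2}{\mathbb ES^2}\Big)^{1-n}. \tag{17}$$

Appendix B proves the three estimates

$$\ln\mathbb ES=h_\nu+2\rho_\nu+\sum_j\ell_j(H_j-D^{(2)}_j)+O(\eta), \tag{18}$$

$$\mathbb EV\le e^{\gamma+c\eta}\,\mathbb ES, \tag{19}$$

$$\mathbb ES^2\le e^{\kappa+c\eta}\,(\mathbb ES)^2. \tag{20}$$

Substituting them into (16) and (17), with $\ln M=h_\nu+\rho_\nu$, gives (14). ∎

### 3.3. Extremization

Let $\boldsymbol u$ maximize (4). We show that the right-hand side of (14) then equals $-nT_\nu(n)-c\eta$. The functional need not be concave, so we use only one-sided variations.

By (13),

$$\sum_j(\ell_j\Delta_j-r_j)=T_\nu(n)+\sum_j(1-u_j)_+\alpha_j-\sum_j(u_j-1)_+\beta_j. \tag{21}$$

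Also by (13), the derivative of $\Phi_\nu$ in $u_j$ is $\alpha_j$ for variations within $[0,1]$ and $\beta_j$ for variations within $[1,\infty)$. By (12), $\beta_j\le2\alpha_j$ for every $j$.

Set $u_{\nu-1}=1/n$ and $u_{K+1}=0$. Call $k$ a *descent* if $u_k>u_{k+1}$. Let $I$ be an interval of levels.

**(a) Suppose $I$ ends at a descent.** Lowering all $u_j$ on $I$ by a small common amount is admissible. Hence $\sum_I\alpha_j\ge0$ if all these $u_j\le1$, and $\sum_I\beta_j\ge0$ if all these $u_j>1$.

A general $I$ of this kind splits into one part with $u_j>1$ and one with $u_j\le1$, and each nonempty part ends at a descent. Since $\beta_j\le2\alpha_j$, we get $\sum_I\alpha_j\ge0$ in every case.

**(b) Suppose $I$ starts just after a descent.** Raising all $u_j$ on $I$ is admissible. Hence $\sum_I\alpha_j\le0$ if all these $u_j<1$, and $\sum_I\beta_j\le0$ if all these $u_j\ge1$. Splitting as before gives $\sum_I\beta_j\le0$ in every case.

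Take $t\in(0,1/n)$ different from all $u_j$, and let $k$ be the descent with $u_k>t>u_{k+1}$.

* If $t<1$, then (a) and (b) show that $k$ minimizes $\sum_{j>k}\alpha_j$. Thus $\sum_{j:u_j<t}\alpha_j=-\gamma$.
* If $t>1$, they show that $k$ maximizes $\sum_{j\le k}\beta_j$. Thus $\sum_{j:u_j>t}\beta_j=\kappa$.

Integrating over $t\in(0,1)$ and $t\in(1,1/n)$ respectively gives

$$\sum_j(1-u_j)_+\alpha_j=-\gamma,\qquad\sum_j(u_j-1)_+\beta_j=\Big(\frac1n-1\Big)\kappa .$$

Inserting these identities into (21) and (14) proves the lower bound in (5). Theorem 1 follows. ∎

### 3.4. Quenched limit

A *column* of the code is the set of all letters, on all branches, that occupy one transmission position. The $N$ columns are independent. We show that changing one column changes $\ln\Pi_\nu$ by a bounded amount.

Let $\Pi^\circ$ be the error probability when the output at this position is discarded. It does not depend on the column, and $\Pi_\nu\le\Pi^\circ$.

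For a reverse inequality, consider a position in blocks $\nu,\dots,K$, since earlier positions do not enter (2). Fix $w$ and the other outputs, and let $Z_v^\circ$ be the partition functions without this position. Write $q=|\mathcal X|$, and let $W_{\min}$ be the least positive entry of $W$.

For each $v$, some letter $a_v$ at this position accounts for at least $1/q$ of $Z_v^\circ$. Let $v^*$ maximize $Z_v^\circ$. For some letter $a$, the nodes $v\ne v^*$ with $a_v=a$ have total weight at least $\Omega(Z^\circ)/q$.

Since $B(a,a_{v^*})>0$, some output letter has probability at least $W_{\min}$ under both $a$ and $a_{v^*}$. For that letter, monotonicity and homogeneity of $\Omega$ give $\Omega(Z)\ge W_{\min}q^{-2}\,\Omega(Z^\circ)$. Hence

$$W_{\min}q^{-2}\,\Pi^\circ\le\Pi_\nu\le\Pi^\circ .$$

Discarding the positions one at a time also shows that $\Pi_\nu>0$.

McDiarmid's inequality [19] states that if a function $X$ of $N$ independent variables changes by at most $c$ with each variable, then $\ln\mathbb Ee^{s(X-\mathbb EX)}\le s^2c^2N/8$ for all real $s$. Applied to $\ln\Pi_\nu$ it gives (7), and with Jensen's inequality it gives

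$$\frac1n\ln\mathbb E\Pi_\nu^n-cnN\le\mathbb E\ln\Pi_\nu\le\frac1n\ln\mathbb E\Pi_\nu^n .$$

By Theorem 1, the right inequality implies $-\mathbb E\ln\Pi_\nu\ge T_\nu(n)$ for every $n$. The left inequality implies

$$-\mathbb E\ln\Pi_\nu\le T_\nu(0)+c\eta/n+cnN.$$

The choice $n=\sqrt{\eta/N}$ proves (6). ∎

## 4. Channel coding

### 4.1. General framework

Let $P^{(\mu)}$ be the least error probability for the prefix $(m_1,\dots,m_\mu)$, with no side information. In particular, $P_{\rm e}=P^{(K)}$ is the error probability of maximum likelihood decoding. For every code,

$$\max_{\nu\le\mu}\Pi_\nu\le P^{(\mu)}\le\sum_{\nu\le\mu}\Pi_\nu. \tag{22}$$

The left inequality holds because side information cannot hurt. For the right one, run the decoders of section 2.2 in succession, feeding each the earlier decisions. The first mistake is then made by a decoder whose side information is correct.

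Theorem 1 and subadditivity of $t^n$ give

$$\ln\mathbb E\,(P^{(\mu)})^n=-n\min_{\nu\le\mu}T_\nu(n)+O(\eta),\qquad0<n\le1. \tag{23}$$

Theorem 2 and a union bound in (7) give

$$\mathbb E\ln P^{(\mu)}=-\min_{\nu\le\mu}T_\nu(0)+O(\sqrt{\eta N}). \tag{24}$$

By the Borel–Cantelli lemma, $N^{-1}\{\ln P^{(\mu)}+\min_{\nu\le\mu}T_\nu(0)\}\to0$ almost surely along any sequence of ensembles indexed by $N$.

### 4.2. Analysis and result

For one level, (4) equals $Ne_n(R)$, where

$$e_n(R)=\sup_{0\le u\le1/n}\{G(u)-R\chi(u)\}.$$

The function $e_1$ is Gallager's random coding exponent $E_{\rm r}$. On the BSC, $e_0$ is the typical exponent of [11].

#### 4.2.1. Individual components

Draw the polygon with successive edges $(\ell_j,r_j)$ for $j=\nu,\dots,K$. Let $\hat R_j$ be the slope of its greatest convex minorant over block $j$. This construction is familiar from the GREM [20].

**Corollary 1.** *If $\nu=1$ and $0\le n\le1$, or if $n=1$ and $\nu$ is arbitrary, then*

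$$T_\nu(n)=\sum_{j\ge\nu}\ell_j\,e_n(\hat R_j). \tag{25}$$

*Proof.* In both cases the last term of (3) vanishes. The partial sums of $r_j-\ell_j\hat R_j$ are non-negative, and the full sum is zero. Since $\chi(u_j)$ is non-increasing in $j$, summation by parts gives $\sum r_j\chi(u_j)\ge\sum\ell_j\hat R_j\chi(u_j)$. Thus (25) is an upper bound on $T_\nu(n)$.

For the reverse inequality with $n>0$, choose a maximizer $u(R)$ of $e_n(R)$ for each distinct slope. If $R<R'$, adding the two optimality inequalities gives $\chi(u(R))\ge\chi(u(R'))$. Hence $u_j=u(\hat R_j)$ is admissible. It is constant on each straight piece of the minorant, so it attains (25). The case $n=0$ follows by monotone convergence. ∎

For the BSC with crossover probability $0<p<1/2$ and uniform $P$, put $d=-\ln\big(2\sqrt{p(1-p)}\big)$. Let $C$ be the capacity, $D(\cdot\|\cdot)$ the binary divergence, and $\delta(R)\le1/2$ the solution of $D(\delta\|1/2)=R$. Since $E_0$ and $E_{\rm x}$ are strictly concave here, differentiation gives the following phases.

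| Range of $R$ | Maximizer | $e_n(R)$ |
|---|---|---|
| $R\ge C$ | $u=0$ | $0$ |
| $E_0'(1)<R<C$ | $0<u<1$ | $D(\delta(R)\Vert p)$ |
| $\frac12E_{\rm x}'(1)\le R\le E_0'(1)$ | $u=1$ | $E_0(1)-R$ |
| $\frac12E_{\rm x}'(1/n)<R<\frac12E_{\rm x}'(1)$ | $1<u<1/n$ | $d\,\delta(2R)+R$ |
| $R\le\frac12E_{\rm x}'(1/n)$ | $u=1/n$ | $E_{\rm x}(1/n)-(2/n-1)R$ |

For $n=0$ the last row is absent. In the second and fourth rows $u$ decreases strictly with $R$. Rates $R_1<\dots<R_K$ chosen in these ranges therefore give $K$ distinct parameters, which corresponds to $K$-step RSB in replica language. Using both ranges produces the mixed phases mentioned in the introduction.

#### 4.2.2. The whole message

Define

$$f_\nu(u)=L_\nu G(u)-u\rho_\nu-(u-1)_+\ln M,\qquad t_\nu(n)=\sup_{0\le u\le1/n}f_\nu(u).$$

**Theorem 3.** *For $0\le n\le1$, the exponent of $P_{\rm e}$ in (23) and (24) is*

$$\min_\nu T_\nu(n)=\min_\nu t_\nu(n). \tag{26}$$

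*In particular it never exceeds $t_1(n)$, the exponent of the unstructured ensemble with the same $N$ and $M$. Equality holds exactly when $t_\nu(n)\ge t_1(n)$ for all $\nu$.*

*Proof.* Since $f_\nu(u)=\Phi_\nu(u,\dots,u)$, we have $T_\nu\ge t_\nu\ge0$. Let $\nu$ be the largest index minimizing $t_\nu$, and put $\bar R=\rho_\nu/L_\nu$.

We claim that $\rho_k/L_k\le\bar R$ for every $k>\nu$. Choose $u$ with $f_k(u)>t_\nu$. Then $G(u)-u\rho_k/L_k>0$. If $\rho_k/L_k>\bar R$, then $L_\nu>L_k$ gives $f_\nu(u)\ge f_k(u)>t_\nu$, which is impossible.

The claim says that the partial sums of $r_j-\bar R\ell_j$, starting at $\nu$, are non-negative. Their full sum is zero. Summation by parts and $u_\nu\ge u_j$ now give, for every admissible $\boldsymbol u$,

$$\Phi_\nu(\boldsymbol u)\le\sum_{j\ge\nu}\frac{\ell_j}{L_\nu}f_\nu(u_j)\le t_\nu .$$

Thus $T_\nu=t_\nu$ at this level, which proves (26). ∎

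#### 4.2.3. Finite block length

At $n=1$ the comparison with unstructured codes holds with no error term. Let $\bar P_\nu$ be the average error probability of $e^{\rho_\nu}$ independent codewords of length $L_\nu$ drawn from $P$.

**Theorem 4.** *For every choice of the parameters,*

$$\max_\nu\bar P_\nu\le\mathbb EP_{\rm e}\le\sum_\nu\bar P_\nu. \tag{27}$$

*Proof.* We use Harris's inequality [21]: events that are all decreasing in a family of independent real variables satisfy $\Pr(\bigcap A_i)\ge\prod\Pr(A_i)$.

For the lower bound, reveal $m_1,\dots,m_{\nu-1}$. The mean probability of correct decoding becomes

$$e^{-\rho_\nu}\sum_y\mathbb E\max_mW(y|x_m),$$

where $x_m$ runs over the codeword suffixes of one subtree. At fixed $y$, each likelihood is a non-decreasing function of the independent branch likelihoods. By Harris's inequality their maximum is stochastically no larger than for independent codewords. Hence $\mathbb EP_{\rm e}\ge\bar P_\nu$.

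For the upper bound, break ties by independent uniform labels on the messages. Condition on the transmitted codeword, its label and the output. At most $e^{\rho_\nu}-1$ competitors leave the true path at level $\nu$. Each of them wins with the same probability $\pi$ as an independent word of length $L_\nu$.

The event that a competitor loses is decreasing in its branch likelihoods and its label. So all of them lose with probability at least $(1-\pi)^{e^{\rho_\nu}-1}$. The mean of $1-(1-\pi)^{e^{\rho_\nu}-1}$ is $\bar P_\nu$, and summing over $\nu$ proves (27). ∎

Suppose that $K$, the rates and the relative block lengths are fixed, and that a single level minimizes $L_\nu E_{\rm r}(\rho_\nu/L_\nu)$. Then (27) gives $\mathbb EP_{\rm e}/\bar P_\nu\to1$ exponentially fast. Exact prefactors for unstructured codes, such as those in [22], therefore carry over.

### 4.3. Discussion

**Comparison with the two-level bound.** Consider the BSC with $K=2$ and $R_1<R_2<\ln2$. Put $\delta_j=\delta(R_j)$ and $\bar\delta=(\ell_1\delta_1+\ell_2\delta_2)/N$. The two-level exponent of [5] bounds the probability that a codeword with a wrong first component is at least as likely as the transmitted one, and hence it bounds $\mathbb E\Pi_1$. In our notation it equals $ND(\bar\delta\|p)$ in the two-step RSB phase and vanishes for $p\ge\bar\delta$.

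By (25), the exact exponent of $\mathbb E\Pi_1$ is

$$T_1(1)=\ell_1E_{\rm r}(R_1)+\ell_2E_{\rm r}(R_2).$$

If both rates lie between $E_0'(1)$ and $C$, this equals $\ell_1D(\delta_1\|p)+\ell_2D(\delta_2\|p)$, which is strictly larger than $ND(\bar\delta\|p)$ by convexity. For $\bar\delta\le p<\delta_1$ it is positive, although the exponent of [5] is zero.

Moreover $T_1(1)\ge T_2(1)=\ell_2E_{\rm r}(R_2)$. The dominance of the second level, found numerically for the bound in [5], therefore holds for the true error probability. Theorem 3 shows more generally that multi-step RSB never affects the exponent of the whole message.

The condition $R_2\le R_1$ alone does not make the hierarchy harmless, as was noted in [4]. For example, $R_1=R_2=R<C$ gives only $\ell_2E_{\rm r}(R)$. Theorem 3 supplies the exact condition at every $n$.

**Typical codes tolerate more hierarchy.** Suppose $0<t_1(n)\le t_k(n)$ for some $n>0$ and $k>1$. We show that $t_1(n')\le t_k(n')$ for every $n'<n$.

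The ratio $G(u)/u$ is non-increasing, because $E_0$ is concave with $E_0(0)=0$ and because $B\le1$. Hence

$$\frac{f_k(u)-f_1(u)}u=(\rho_1-\rho_k)-(L_1-L_k)\frac{G(u)}u$$

is non-decreasing in $u$. It is non-negative at a maximizer $u^*>0$ of $t_k(n)$, so $f_k\ge f_1$ on $[u^*,\infty)$. On $[0,u^*]$ we have $f_1\le t_1(n)\le t_k(n)$. The assertion follows. A hierarchy that preserves a positive annealed exponent thus also preserves the typical exponent.

The converse is false. Take the BSC, $K=2$ and overall rate $R=N^{-1}\ln M<\frac12E_{\rm x}'(1)$. Define $u_R>1$ by $E_{\rm x}'(u_R)=2R$, so that $u_R$ maximizes $f_1$. Choose

$$E_{\rm x}(u_R)/u_R<R_1<E_0(1),\qquad \ell_1R_1<NR.$$

Since $E_{\rm x}(u)/u>E_{\rm x}'(u)$, this implies $R_2<R$. The two averages now behave differently.

* At $n=1$, both $f_1$ and $f_2$ are maximized at $u=1$. The hierarchy loses $\ell_1\{E_0(1)-R_1\}>0$ in the exponent.
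* At $n=0$, we have $f_2(u_R)>f_1(u_R)$. A typical hierarchical code loses nothing.

As $R\to0$, the expansion $E_{\rm x}(u)=d/2-d^2/(8u)+O(u^{-3})$ gives $E_{\rm x}(u_R)/u_R\sim2\sqrt R$. A first-level rate of about $2\sqrt R$ is thus enough for typical codes, while the ensemble average requires the fixed rate $E_0(1)$.

The two regimes are separated by the replica number $n_{\rm c}\in(1/u_R,1)$ that solves $n_{\rm c}E_{\rm x}(1/n_{\rm c})=R_1$. The exponent (26) equals $f_2(1/n)$ for $n_{\rm c}\le n\le1$ and $f_1(1/n)$ for $1/u_R\le n\le n_{\rm c}$. At the junction

$$f_2'-f_1'=\ell_1\{R_1-E_{\rm x}'(1/n_{\rm c})\}>0.$$

The dominant level therefore changes through a first-order transition in the replica number.

## 5. Conclusion

The variational formula (4) gives the exact error exponent of every prefix of the message in the hierarchical random code ensemble, from the annealed average to the typical code. It holds for all branching profiles and all discrete memoryless channels, with the condition $B>0$ in the quenched limit. Multi-step RSB governs individual components, while one parameter suffices for the whole message.

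We have not treated moments of order $n>1$, constant-composition branches or lossy compression. The bounds on the subexponential corrections in Theorems 1 and 2 are not claimed to be sharp.

## Appendix A. Properties of the tilted distributions

We have $E_0,E_{\rm x}\ge0$ and $g_u,B\le1$. Hence (10) gives

$$Q_u\ge\big(W_{\min}\min_xP(x)\big)^2\quad\text{on }\mathcal S$$

for every $u$. Its marginal and conditional probabilities obey the same lower bound, so the functions (11) are uniformly bounded.

In terms of mutual information under $Q$, symmetry gives

$$D^{(2)}=I(X;X')+2D^{(1)},\qquad D^{(3)}=I(X';X,Y)+D^{(1)}.$$

Since $0\le I(X;X')\le I(X';X,Y)$, this proves (12).

Let $\langle\cdot\rangle$ denote the $Q$-mean. By definition,

$$\Delta=\Big\langle\ln\frac{Q(x,x',y)}{P(x)P(x')W(y|x)}\Big\rangle .$$

For $u\le1$, put $s=1/(1+u)$. Then $Q(x'|x,y)=P(x')W(y|x')^s/g_u(y)$, so

$$D^{(3)}=sJ-\langle\ln g_u\rangle.$$

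Differentiating $E_0$ gives the same expression. Since $2s-1=(1-u)s$,

$$\Delta=E_0+(u-1)\langle\ln g_u\rangle+(2s-1)J=E_0+(1-u)D^{(3)}.$$

For $u\ge1$, the pair marginal is $P(x)P(x')B^{1/u}e^{E_{\rm x}/u}$. Thus

$$D^{(2)}=\frac{E_{\rm x}+\langle\ln B\rangle}{u}=E_{\rm x}'.$$

By symmetry, $\ln W(y|x')-\ln W(y|x)$ has mean zero. Therefore

$$\Delta=D^{(2)}-\langle\ln B\rangle=E_{\rm x}-(u-1)D^{(2)}.$$

This proves (13).

## Appendix B. Moments of the edge count

On a regular triple, the sum of any function (11) over an interval of blocks is within $2c_1\eta$ of its mean. Factors polynomial in $K$ are absorbed into $e^{c\eta}$. Here $x_m$ denotes the suffix of a codeword on blocks $\nu,\dots,K$.

**First moment.** There are $e^{h_\nu+2\rho_\nu}(1-1/b_\nu)$ ordered pairs of messages that separate at level $\nu$. The two suffixes of such a pair are independent. On regular triples,

$$P(x)P(x')=\mathbf Q(x,x',y)\exp\Big\{\sum_j\ell_j(H_j-D_j^{(2)})+O(\eta)\Big\}.$$

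Summing over regular triples and using (15) proves (18).

**Squared degrees.** Condition on $x_m$ and $x_{m'}$ with $(x_m,x_{m'},y)$ regular. We bound the conditional mean of $d_y(m)$.

Consider a message $m''$ that separates from $m$ at level $\nu$ and agrees with $m'$ exactly through level $k$, where $\nu-1\le k\le K$. There are at most $\exp\sum_{j>k}r_j$ such messages. The blocks of $x_{m''}$ after level $k$ are independent of the conditioning. If $(x_m,x'',y)$ is regular, then

$$P(x''_{>k})\le\mathbf Q(x''_{>k}\,|\,x_m,y)\exp\Big\{-\sum_{j>k}\ell_jD_j^{(3)}+c\eta\Big\}.$$

Summing over $x''_{>k}$, then over $m''$ and $k$, bounds the conditional mean by

$$\sum_k\exp\Big\{-\sum_{j>k}\alpha_j+c\eta\Big\}\le e^{\gamma+c\eta},$$

after enlarging $c$. This proves (19).

**Second moment.** Write $S=\sum_{(m,m')}\xi(x_m,x_{m'})$, where $\xi$ counts the outputs that complete a regular triple. Each such output has $\mathbf Q(y|x,x')\ge\exp\{-\sum\ell_jH_j-c\eta\}$, so

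$$\xi\le\exp\Big\{\sum_j\ell_jH_j+c\eta\Big\}. \tag{B.1}$$

Pairs below different nodes of level $\nu-1$ are independent. Together they contribute at most $(\mathbb ES)^2$ to $\mathbb ES^2$.

Now condition on the suffixes of one pair $(m,m')$, and consider a second pair $(\tilde m,\tilde m')$ below the same node. The members of each pair descend from different children. After exchanging $\tilde m$ and $\tilde m'$ if necessary, $\tilde m$ can share branches of level at least $\nu$ only with $m$, and $\tilde m'$ only with $m'$.

Let these agreements last exactly through levels $i$ and $k$. By symmetry we may take $\nu-1\le i\le k\le K$, at the cost of a constant factor. The number of second pairs with given $i,k$ is at most a constant times

$$\exp\Big\{2\rho_\nu-2\sum_{j\le i}r_j-\sum_{i<j\le k}r_j\Big\}. \tag{B.2}$$

Both words of the second pair are fixed through level $i$. One word is fixed on levels $i+1,\dots,k$. All remaining letters are independent with distribution $P$. The probability of any completion of the two words is

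$$P(\text{free})=\mathbf Q(\text{free}\,|\,\text{fixed})\;\frac{P(\text{both words})}{\mathbf Q(\text{both words})}\;\frac{\mathbf Q(\text{fixed})}{P(\text{fixed})}.$$

For a completion with $\xi>0$, regularity controls both ratios. Summing over these completions bounds the conditional probability of $\xi>0$ by

$$\exp\Big\{-\sum_j\ell_jD^{(2)}_j+\sum_{j\le i}\ell_jD_j^{(2)}+\sum_{i<j\le k}\ell_jD_j^{(1)}+c\eta\Big\}. \tag{B.3}$$

Multiply (B.1), (B.2) and (B.3), and use (18). The conditional contribution of these second pairs is at most $e^{c\eta}\,\mathbb ES$ times

$$\exp\Big\{-h_\nu+\sum_{j\le i}(\ell_jD_j^{(2)}-2r_j)+\sum_{i<j\le k}(\ell_jD_j^{(1)}-r_j)\Big\}.$$

Put $\Lambda_k=-h_\nu+\sum_{j\le k}(\ell_jD_j^{(2)}-2r_j)$, so that $\Lambda_k\le\kappa$ for every $k\ge\nu-1$. Since $D^{(1)}\le D^{(2)}/2$, the last exponent is at most $(\Lambda_i+\Lambda_k)/2\le\kappa$. Summing over $i$, $k$ and the first pair proves (20).
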